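\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\broken}{\mathsf{Broken}}
\newcommand{\Lin}{\mathsf{Lin}}
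\newcommand{\op}{\mathrm{op}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\fact}{\mathrm{fact}}
\newcommand{\wfact}{\mathrm{wfact}}
\newcommand{\nun}{\mathrm{nu}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Factorizable sheaves on broken lines: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lurie and Tanaka proved that factorizable sheaves on the moduli stack of broken lines are equivalent to nonunital $A_\infty$-algebras. We give a short proof, based on a formula for the sheaf associated to an algebra and a rescaling homotopy. It uses neither a colimit presentation of the stack nor exit paths, and it extends the theorem from compactly generated to presentable coefficients.
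\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the following objects, studied by Lurie and Tanaka in \cite{LT}:

\begin{definition}
A {\it broken line} is a compact interval with a continuous action of $\RR$ which has finitely many fixed points and moves all other points in the same direction.
\end{definition}

\begin{example}
The {\it unbroken line} is $[0,\infty]$ with the action $t\cdot y=e^ty$. Two broken lines $L$ and $L'$ can be joined end to end, giving a broken line $L\star L'$.
\end{example}

Families of broken lines form a topological stack $\broken$. Informally, a sheaf $F$ on this stack is {\it factorizable} if it comes with coherently associative equivalences $F(L)\otimes F(L')\simeq F(L\star L')$ (Definition \ref{def.fact}). For compactly generated $\cC$, the next statement is the main theorem of \cite{LT}.

\begin{theorem}\label{thm.main}
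Let $\cC$ be a presentable monoidal $\infty$-category whose tensor product preserves small colimits in each variable. Then evaluation on the unbroken line lifts to an equivalence
$$\Shv^{\fact}_{\cC}(\broken)\simeq\Alg^{\nun}(\cC)$$
between factorizable sheaves and nonunital associative algebras.
\end{theorem}

We prove this in the sharper form of Theorem \ref{thm.precise}, which includes Theorems 5.3.6 and 5.3.7 of \cite{LT}.

Let $\Lin$ be the category of nonempty finite linear orders and monotone surjections. A nonunital algebra is a monoidal functor $A:\Lin\to\cC$. For a family $X$ of broken lines, let $H_I(X)$ be the set of ways to mark its free orbits by sections indexed by $I$, up to translating the sections (Definition \ref{def.section}). The sheaf corresponding to $A$ is the sheafification of
$$X\mapsto\varinjlim_{I\in\Lin,\ h\in H_I(X)}A(I).$$
Two observations drive the proof. First, $H_I$ is the quotient of a representable presheaf by a free action of the contractible group $\RR^I$; this computes the maps out of our sheaf. Second, the representing family lives over an orthant, and rescaling the coordinates identifies sections over a box in this orthant with a stalk; this shows that every sheaf is obtained from the formula.

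\begin{remark}[Earlier Work]
The proof in \cite{LT} first classifies sheaves on $\broken$. It covers the fiber products of charts by charts indexed by amalgamated preorders (\S3.4), expresses $\broken$ as a colimit of charts (\S3.6), applies the exit path theorem to each chart (\S4.3), and computes the resulting limit of $\infty$-categories (\S4.4). A mapping property of sheaves is then derived from the classification using extension by zero (\S4.5). Tanaka \cite{T} follows the same strategy to classify sheaves on the stack of broken cycles. We know of no other proof of the theorem of \cite{LT}.

Here the mapping property is proved directly, for the sheaves given by the formula above, and the classification is a consequence. This removes the preorders and amalgams, the colimit presentation, descent for $\infty$-categories of sheaves, exit paths, and extension by zero. We also do without the recognition theorem of \cite[\S2.4]{LT} and the existence of convolution products.

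Several ingredients are due to Lurie and Tanaka, and we reprove what we need of them. These are the $I$-sections, their local existence and their universal family; the bar construction for the $\RR^I$-action, which appears in the proof of \cite[Proposition 4.5.3]{LT}; and the treatment of products by twisted arrows and Day convolution, one variable at a time. Our rescaling lemma is a variant of the familiar contraction principle for conic sheaves \cite[\S3.7]{KS}. The presentation of $\broken$ as a Lie groupoid is a separate result of \cite{LT}, which we neither use nor reprove.
\end{remark}

\begin{notation}
Throughout, $\cC$ is a presentable $\infty$-category and $\cS$ is the $\infty$-category of spaces. We write $\Map(F,G)$ for the space of natural transformations between two functors, formed in a larger universe if necessary. Monoidal structures and (lax) monoidal functors are nonunital. Besides basic higher category theory, we quote two general results: homotopy invariance for sheaves on a topological space (Remark \ref{rem.invariance}) and the Day convolution operad (\S\ref{sec.day}).
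\end{notation}

\section{Families of Broken Lines}

In this section we describe the presheaves $H_I$, both globally (Proposition \ref{prop.represent}) and on stalks (Proposition \ref{prop.germs}).

\subsection{Definitions}

\begin{definition}\label{def.family}
A {\it family of broken lines} $X$ over a topological space $S$ is a continuous map $\pi:L_S\to S$ with a continuous fiber-preserving action of $\RR$ on $L_S$ such that, locally on $S$:
\begin{itemize}
\item[$(a)$] There is a homeomorphism $L_S\cong S\times[0,1]$ over $S$ under which the flow is nondecreasing in the second coordinate.
\item[$(b)$] The fixed locus is a finite disjoint union $K_1\amalg\cdots\amalg K_m$, and each $K_j\to S$ is a closed embedding.
\end{itemize}
Families and equivariant pullback squares form a category $\cP$, the category of points of $\broken$. We write $X|_V$ for the restriction of $X$ to $V\subseteq S$, write $X_s$ for a fiber, and write $X\times D$ for the pullback of $X$ to $S\times D$.
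\end{definition}

The flow orders each fiber, and morphisms of $\cP$ preserve these orders. By $(a)$, the fixed locus is closed. The free orbits of a broken line $L$ are the open intervals between consecutive fixed points; they form an object $o(L)\in\Lin$.

\begin{notation}
Let $\sigma$ be a continuous section of $\pi$ which avoids the fixed locus. Define $y_\sigma:L_S\to[0,\infty]$ on each fiber by $y_\sigma(t\cdot\sigma(s))=e^t$, with value $0$ below the orbit of $\sigma(s)$ and value $\infty$ above it. This function is continuous: the conditions $y_\sigma(x)>e^t$ and $y_\sigma(x)<e^t$ say that $x$ lies strictly above or strictly below $t\cdot\sigma(\pi(x))$, and these are open conditions by $(a)$.
\end{notation}

\begin{definition}\label{def.section}
Let $I\in\Lin$. An {\it $I$-section} of $X$ is a tuple $(\sigma_i)_{i\in I}$ of continuous sections avoiding the fixed locus such that, for every $s\in S$, the map $i\mapsto\RR\cdot\sigma_i(s)$ is a monotone surjection $I\to o(X_s)$. The group $C(S,\RR^I)$ of continuous functions acts freely on the set of $I$-sections by translation. We denote the quotient by $H_I(X)$.
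\end{definition}

Sections can be pulled back along morphisms of $\cP$, and a morphism $f:I\to J$ of $\Lin$ turns a $J$-section $(\sigma_j)$ into an $I$-section $(\sigma_{f(i)})$. Thus $H_I(X)$ is contravariant in both variables. For a single broken line, we have
\begin{equation}\label{eq.point}
H_I(L)=\Hom_{\Lin}(I,o(L)).
\end{equation}

\subsection{The Standard Family}

\begin{construction}
Let $I=\{1<\cdots<n\}$. Let $U_I\subseteq[0,\infty)^{n-1}\times[0,\infty]^n$ be the closed set of pairs $(q,y)$ satisfying, for each $i<n$,
$$y_{i+1}=q_iy_i\quad\text{or}\quad(q_i,y_i)=(0,\infty).$$
We project $U_I$ to the orthant $[0,\infty)^{n-1}$, and let $\RR$ act by $t\cdot(q,y)=(q,e^ty)$.

To describe the fiber over $q$, divide $I$ into blocks by cutting between $i$ and $i+1$ whenever $q_i=0$. Within a block, the coordinates $y_i$ are fixed positive multiples of one another. If they are finite, then all coordinates in later blocks vanish. The fiber is therefore a chain of arcs starting at $y=0$: the first block rises from $0$ to $\infty$, then the second does, and so on.

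The function $\gamma=\frac1n\sum_i y_i/(1+y_i)$ increases strictly from $0$ to $1$ along this chain. Hence $(q,\gamma):U_I\to[0,\infty)^{n-1}\times[0,1]$ is a proper continuous bijection, and so a homeomorphism. The fixed locus is the disjoint union of the closed sets $\{y=\epsilon\}$ for $\epsilon\in\{0,\infty\}^n$. It follows that $U_I$ is a family of broken lines. Let $L_I$ be its fiber over $q=0$, so that $o(L_I)=I$.

Let $\tau_i(q)$ be the unique point over $q$ with $y_i=1$. Its coordinates are $y_j=q_i\cdots q_{j-1}$ for $j>i$ and $y_j=(q_j\cdots q_{i-1})^{-1}$ for $j<i$. These are continuous in $q$, so $\tau=(\tau_i)$ is an $I$-section of $U_I$.
\end{construction}

\begin{proposition}\label{prop.represent}
Pulling back $\tau$ gives a bijection from $\Hom_{\cP}(X,U_I)$ to the set of $I$-sections of $X$.
\end{proposition}

\begin{proof}
On $U_I$ we have $y_i=y_{\tau_i}$ and $q_i=y_{\tau_{i+1}}\circ\tau_i$. A morphism which pulls $\tau$ back to $\sigma$ must therefore be given by
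$$y_i=y_{\sigma_i},\qquad q_i=y_{\sigma_{i+1}}\circ\sigma_i.$$
Conversely, for any $I$-section $\sigma$, these functions are continuous. If $\sigma_i(s)$ and $\sigma_{i+1}(s)$ share an orbit, then $0<q_i(s)<\infty$ and $y_{i+1}=q_i(s)y_i$ on $X_s$; otherwise $q_i(s)=0$. So the blocks of $q(s)$ are the fibers of $I\to o(X_s)$, and $y$ maps the closure of the $k$th free orbit of $X_s$ bijectively to the $k$th arc over $q(s)$.

We obtain an equivariant continuous map $X\to q^*U_I$ over $S$ which is an increasing bijection on each fiber. In local trivializations it has the form $(s,u)\mapsto(s,g(s,u))$. It takes $\{u<c\}$ and $\{u>c\}$ to the open sets $\{u<g(s,c)\}$ and $\{u>g(s,c)\}$, so it is a homeomorphism.
\end{proof}

In particular, $I\mapsto U_I$ is a functor $U:\Lin\to\cP^{\op}$. Choosing one point in each free orbit of a broken line $L$ gives an isomorphism $L\cong L_{o(L)}$.

\subsection{Germs of Sections}

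\begin{proposition}\label{prop.germs}
For every family $X$ over $S$ and every $s\in S$, the restriction map
$$\varinjlim_{V\ni s}H_I(X|_V)\to H_I(X_s)$$
is bijective. In particular, $X$ is locally a pullback of a standard family.
\end{proposition}

\begin{proof}
If two $I$-sections $\sigma,\sigma'$ have the same image in $H_I(X_s)$, then the functions $y_{\sigma_i}\circ\sigma'_i$ take values in $(0,\infty)$ near $s$. Their logarithms translate $\sigma$ to $\sigma'$. This proves injectivity.

For surjectivity, by \eqref{eq.point} and naturality in $I$, it suffices to lift the identity of $I=o(X_s)$. Shrink $S$ so that $(a)$ and $(b)$ of Definition \ref{def.family} hold, and choose points $c_1<\cdots<c_n$ of $[0,1]$, one in each free orbit of $X_s$. Each component of $[0,1]\setminus\{c_1,\ldots,c_n\}$ contains exactly one fixed point of $X_s$.

Each $K_j$ is the graph of a continuous function on a closed subset of $S$. After shrinking $S$, we may discard the functions whose domains miss $s$, and assume that each of the others stays in the component containing its value at $s$. Then, in every fiber, no $c_i$ is fixed and any two fixed points are separated by some $c_i$. So the constant sections $c_i$ form the required $I$-section. The last assertion follows from Proposition \ref{prop.represent}.
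\end{proof}

\section{Sheaves on the Stack of Broken Lines}

Our aim in this section is to show that a sheaf on $\broken$ is freely determined by its values on the standard families (Theorem \ref{thm.sheaves}).

\subsection{Sheaves and Lax Sheaves}

\begin{definition}
Let $F:\cP^{\op}\to\cC$ be a functor. For a family $X$ over $S$, let $F_X$ be the presheaf $V\mapsto F(X|_V)$ on $S$. We call $F$ a {\it lax sheaf} if every $F_X$ is a sheaf. A lax sheaf $F$ is
\begin{itemize}
\item a {\it sheaf} if, for each morphism $X'\to X$ covering $f:S'\to S$, the induced map $f^*F_X\to F_{X'}$ is an equivalence;
\item {\it homotopy invariant} if $F(X)\to F(X\times D)$ is an equivalence for every $X$, both for $D=\RR$ and for $D=[0,1]$.
\end{itemize}
The sheaves span a full subcategory $\Shv_{\cC}(\broken)\subseteq\Fun(\cP^{\op},\cC)$.
\end{definition}

\begin{warning}
Definition 4.2.9 of \cite{LT} is printed with the adjoint map $F_X\to f_*F_{X'}$. The condition above is the one used in that paper; see, for example, its Warning 4.2.10 and the proof of its Proposition 4.5.2.
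\end{warning}

\begin{remark}[Homotopy Invariance]\label{rem.invariance}
Let $D$ be a locally compact space whose constant sheaf functor $\cS\to\Shv_{\cS}(D)$ is fully faithful and has a left adjoint, such as $\RR$ or $[0,1]$ \cite[Appendix A]{HA}. Then pullback $\Shv_{\cC}(S)\to\Shv_{\cC}(S\times D)$ is fully faithful for every space $S$ and every presentable $\cC$ \cite[Lemma 4.3]{HPT}. Taking global sections of the unit map, we see that every sheaf on $\broken$ is homotopy invariant.
\end{remark}

\begin{remark}[Sheafification]\label{rem.sheafify}
The inclusion of lax sheaves in $\Fun(\cP^{\op},\cC)$ has a left adjoint $a$, and $(aE)_X$ is the sheafification of $E_X$. In particular, $a$ does not change the value on a single broken line.

We recall the standard argument. First bound the cardinality of the base spaces, so that the site is essentially small and $a$ exists. The functor $E\mapsto E_X$ takes lax sheaves to sheaves. Its right adjoint takes a sheaf $\cG$ to $Y\mapsto\cG((h_Y)_X)$, where $h_Y$ is represented by $Y$ and $\cG$ is extended to presheaves by limits. This is a lax sheaf, because $R_X\subseteq(h_Y)_X$ is locally surjective for every covering sieve $R\subseteq h_Y$. Hence $E\mapsto E_X$ commutes with sheafification. The functors $a$ for different cardinality bounds are therefore compatible, and they define $a$ on all of $\cP$.
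\end{remark}

\subsection{Sections over a Box}

A {\it box} is a subset $V=\prod V_i$ of $[0,\infty)^{n-1}$ in which each $V_i$ is a nonempty interval of one of the types $\{0\}$, $[0,b)$, or $(b',b)$; we allow $b=\infty$. A {\it center} of $V$ is a point $v\in V$ such that $v_i=0$ whenever $0\in V_i$. Every box has a center.

\begin{lemma}\label{lem.box}
Let $F$ be a sheaf on $\broken$ and let $v$ be a center of a box $V$. Then $F(U_I|_V)\to F(U_I|_{\{v\}})$ is an equivalence. In particular, $F(U_I)\to F(L_I)$ is an equivalence.
\end{lemma}

\begin{proof}
Since $F$ is a sheaf, the target is the stalk $\varinjlim_W F(U_I|_W)$, where $W$ ranges over the boxes which are open neighborhoods of $v$ in $V$. It suffices to show that $F$ inverts each inclusion $\iota:U_I|_W\to U_I|_V$.

Because $v$ is a center, $V_i$ and $W_i$ have the same type. Choose homeomorphisms $g_i:V_i\to W_i$, equal to the identity near $0$ if $0\in V_i$. Then $g_i(q_i)=e^{u_i}q_i$ for a continuous real-valued function $u_i=u_i(q_i)$. For $0\leq r\leq1$, consider the rescaling
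$$q_i\mapsto e^{ru_i}q_i,\qquad y_i\mapsto e^{r(u_1+\cdots+u_{i-1})}y_i.$$
It preserves the equations of $U_I$ and is equivariant and continuously invertible in $y$. It keeps $q$ in $V$, since $e^{ru_i}q_i$ lies between $q_i$ and $g_i(q_i)$. So it defines a morphism $U_I|_V\times[0,1]\to U_I|_V$ in $\cP$. At $r=0$ this is the identity. At $r=1$ it is $\iota\circ g$, for an isomorphism $g:U_I|_V\to U_I|_W$. By homotopy invariance, $F(g)\circ F(\iota)$ is homotopic to the identity, so $F(\iota)$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor.conservative}
A map of sheaves $F\to G$ on $\broken$ which is an equivalence on every $U_I$ is an equivalence.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.box}, the map is an equivalence on every $L_I$, hence on every broken line, hence over every box. An open subset of the orthant is a union of open boxes, whose finite intersections are open boxes or empty. By \v{C}ech descent, $F_{U_I}\to G_{U_I}$ is an equivalence. For any family $X$, the map $F_X\to G_X$ is locally a pullback of one of these (Proposition \ref{prop.germs}).
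\end{proof}

\subsection{Classification of Sheaves}

\begin{theorem}\label{thm.sheaves}
Composition with $U$ is an equivalence
$$\Shv_{\cC}(\broken)\to\Fun(\Lin,\cC).$$
Moreover, if $F$ is a sheaf and $G$ is a homotopy invariant lax sheaf, then $\Map(F,G)\to\Map(FU,GU)$ is an equivalence.
\end{theorem}

We prove this by writing down the inverse functor.

\begin{construction}
Let $A:\Lin\to\cC$ be a functor, and let $\widehat{A}:\Fun(\Lin^{\op},\cS)\to\cC$ be its colimit-preserving extension. Put
$$E_A(X)=\widehat{A}(H_\bullet(X))=\varinjlim_{I,\ h\in H_I(X)}A(I),\qquad TA=aE_A.$$
The classes $[\tau]\in H_I(U_I)$ give maps $\Hom_{\Lin}(\bullet,I)\to H_\bullet(U_I)$ which are natural in $I$. Applying $\widehat A$, we obtain a natural transformation $\eta:A\to(TA)U$.
\end{construction}

\begin{proposition}\label{prop.T}
For every functor $A:\Lin\to\cC$:
\begin{itemize}
\item[$(1)$] The lax sheaf $TA$ is a sheaf.
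\item[$(2)$] For every homotopy invariant lax sheaf $G$, the map $\Map(TA,G)\to\Map(A,GU)$ induced by $\eta$ is an equivalence.
\item[$(3)$] The map $\eta$ is an equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
The functors $A\mapsto E_A$ and $A\mapsto(TA)_X\in\Shv_{\cC}(S)$ preserve colimits, as does pullback of sheaves. Also $\Map(TA,G)\simeq\Map(E_A,G)$. Assertions $(1)$ and $(2)$ are therefore stable under colimits in $A$. So it suffices to prove them for the generators $A=\Hom_{\Lin}(I,\bullet)\otimes c$, where $I\in\Lin$, $c\in\cC$, and $\otimes$ denotes the copower. In this case $E_A=H_I\otimes c$.

To prove $(1)$, let $\cH_X$ be the sheaf of sets associated to $(H_I)_X$. Then $(TA)_X$ is the image of $\cH_X$ under the functor $\Shv_{\cS}(S)\to\Shv_{\cC}(S)$ left adjoint to $\Map_{\cC}(c,\bullet)$. This functor commutes with pullback, since its right adjoint commutes with direct image. It remains to see that $f^*\cH_X\to\cH_{X'}$ is an isomorphism for every morphism $X'\to X$ covering $f$. This is a map of sheaves of sets, and by Proposition \ref{prop.germs} its stalk at $s'$ is the bijection $H_I(X_{f(s')})\to H_I(X'_{s'})$.

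To prove $(2)$, put $G'=\Map_{\cC}(c,G(\bullet))$. We must show that evaluation at $[\tau]$ is an equivalence $\Map(H_I,G')\to G'(U_I)$. By Proposition \ref{prop.represent}, $H_I(X)$ is the quotient of $\Hom_{\cP}(X,U_I)$ by a free action of $C(S,\RR^I)$. It is therefore equivalent to the geometric realization of the bar construction
$$[k]\mapsto\Hom_{\cP}(X,U_I)\times C(S,\RR^I)^k=\Hom_{\cP}(X,U_I\times(\RR^I)^k),$$
naturally in $X$. By Yoneda's lemma,
$$\Map(H_I,G')\simeq\Tot G'(U_I\times(\RR^I)^\bullet).$$
Homotopy invariance makes this cosimplicial space essentially constant, so its totalization is its zeroth term $G'(U_I)$.

Finally, let $A$ be arbitrary. By \eqref{eq.point} we have $TA(L_I)\simeq E_A(L_I)\simeq A(I)$, and under this identification the composite
$$A(I)\xrightarrow{\eta}TA(U_I)\to TA(L_I)$$
is the identity. The second map is an equivalence by $(1)$ and Lemma \ref{lem.box}. This proves $(3)$.
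\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sheaves}]
Sheaves are homotopy invariant, so $(1)$ and $(2)$ show that $T$ is left adjoint to composition with $U$. The unit is an equivalence by $(3)$, and the right adjoint is conservative by Corollary \ref{cor.conservative}. Hence the two functors are inverse equivalences. For the second assertion we may now take $F=TA$, and apply $(2)$ and $(3)$.
\end{proof}

\section{Factorizable Sheaves and Associative Algebras}

From now on, $\cC$ has a monoidal structure whose tensor product preserves small colimits in each variable. We will deduce Theorem \ref{thm.main} by applying Theorem \ref{thm.sheaves} to each factor of a concatenation.

\subsection{The Main Theorem}

Let $X$ and $X'$ be families over $S$ and $S'$. Gluing the terminal section of $X\times S'$ to the initial section of $S\times X'$ gives a family $X\star X'$ over $S\times S'$, and this operation makes $\cP$ monoidal. The ordered disjoint union $I\star J$ makes $\Lin$ monoidal. As $\Lin$ is the monoidal envelope of the nonunital associative operad, evaluation on a singleton gives an equivalence
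$$\Fun^{\otimes}(\Lin,\cC)\simeq\Alg^{\nun}(\cC)$$
\cite[\S2.2.4]{HA}. Here and below, $\Fun^{\otimes}$ and $\Fun^{\lax}$ denote monoidal and lax monoidal functors.

\begin{definition}\label{def.fact}
A {\it weakly factorizable sheaf} is a lax monoidal functor $F:\cP^{\op}\to\cC$ whose underlying functor is a sheaf. It is {\it factorizable} if $F(L)\otimes F(L')\to F(L\star L')$ is an equivalence for all broken lines $L$ and $L'$. These conditions define full subcategories
$$\Shv^{\fact}_{\cC}(\broken)\subseteq\Shv^{\wfact}_{\cC}(\broken)\subseteq\Fun^{\lax}(\cP^{\op},\cC).$$
\end{definition}

The functor $U$ is not monoidal, because $U_I\star U_J$ is only the restriction of $U_{I\star J}$ to a face. As in \cite{LT}, we correct this by adjoining the faces.

\begin{construction}
An object of the twisted arrow category $\Tw(\Lin)$ is a pair $(I,\sim)$, where $I\in\Lin$ and $\sim$ is an equivalence relation whose classes are intervals. A morphism $(I,\sim)\to(J,\sim)$ is a morphism $f:I\to J$ of $\Lin$ which takes inequivalent elements to inequivalent elements. Ordered disjoint union makes this category monoidal, and the forgetful functor $p:\Tw(\Lin)\to\Lin$ is monoidal.

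Let $\Phi(I,\sim)$ be the restriction of $U_I$ to the face on which $q_i=0$ whenever $i\not\sim i+1$. By Proposition \ref{prop.represent}, it represents the $I$-sections for which $\sigma_i$ and $\sigma_{i'}$ never share an orbit when $i\not\sim i'$. We thus have a functor
$$\Phi:\Tw(\Lin)\to\cP^{\op},$$
which is denoted by $\widetilde\Phi$ in \cite{LT}. The sections $\tau$ of the two factors together define a morphism
$$\Phi(I,\sim)\star\Phi(J,\sim)\to\Phi((I,\sim)\star(J,\sim))$$
in $\cP$. It covers the homeomorphism $(q,q')\mapsto(q,0,q')$, so it is an isomorphism. These isomorphisms are natural and associative, since the two sides of each required identity classify the same section. Hence $\Phi$ is monoidal.
\end{construction}

\begin{notation}
Let $I^\sharp$ denote $I$ with a single equivalence class, so that $\Phi(I^\sharp)=U_I$. The functor $\sharp$ is left adjoint to $p$, and $p\circ\sharp$ is the identity. Consequently, for any $B:\Lin^n\to\cC$ and $N:\Tw(\Lin)^n\to\cC$, restriction gives an equivalence
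\begin{equation}\label{eq.sharp}
\Map(B\circ p^n,N)\xrightarrow{\sim}\Map(B,N\circ\sharp^n).
\end{equation}
In particular, composition with $p^n$ is fully faithful. For $n=1$, its essential image consists of the functors which invert all the counit maps $I^\sharp\to(I,\sim)$. We denote this subcategory by $\Fun_0(\Tw(\Lin),\cC)$, and use the same subscript for (lax) monoidal functors whose underlying functors belong to it.
\end{notation}

\begin{theorem}\label{thm.precise}
Composition with $\Phi$ and with $p$ gives equivalences
$$\Shv^{\wfact}_{\cC}(\broken)\xrightarrow{\sim}\Fun_0^{\lax}(\Tw(\Lin),\cC)\xleftarrow{\sim}\Fun^{\lax}(\Lin,\cC),$$
which restrict to equivalences
$$\Shv^{\fact}_{\cC}(\broken)\xrightarrow{\sim}\Fun_0^{\otimes}(\Tw(\Lin),\cC)\xleftarrow{\sim}\Fun^{\otimes}(\Lin,\cC).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main} from Theorem \ref{thm.precise}]
The last term is $\Alg^{\nun}(\cC)$. The algebra corresponding to $F$ has underlying object $F(U_{\{1\}})$, and $U_{\{1\}}$ is the unbroken line.
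\end{proof}

\subsection{Digression: Lax Monoidal Functors}\label{sec.day}

Let $(\cD,\star)$ be a monoidal $\infty$-category. For functors $F_1,\ldots,F_n,G:\cD\to\cC$, define two functors $\cD^n\to\cC$ by
\begin{align*}
(\boxtimes_iF_i)(d_1,\ldots,d_n)&=F_1(d_1)\otimes\cdots\otimes F_n(d_n),\\
G^{(n)}(d_1,\ldots,d_n)&=G(d_1\star\cdots\star d_n).
\end{align*}
We quote the following form of Day convolution \cite[\S2.2.6]{HA}; see also \cite{W}. There is an $\infty$-operad over the nonunital associative operad with underlying $\infty$-category $\Fun(\cD,\cC)$, whose spaces of ordered $n$-ary operations are $\Map(\boxtimes_iF_i,G^{(n)})$ for $n\geq1$, and whose $\infty$-category of algebras is $\Fun^{\lax}(\cD,\cC)$. All of this is compatible with restriction along monoidal functors. The construction of the operad requires no colimits in $\cC$, so it applies to large $\cD$ in a larger universe.

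\begin{lemma}\label{lem.day}
Let $j:\cD\to\cD'$ be a monoidal functor, let $\cA'\subseteq\Fun(\cD',\cC)$ be a full subcategory, and let $\cA\subseteq\Fun(\cD,\cC)$ be its essential image under composition with $j$. Suppose that
$$\Map(\boxtimes_iF_i,G^{(n)})\to\Map(\boxtimes_i(F_ij),(Gj)^{(n)})$$
is an equivalence for all $n\geq1$ and all $F_1,\ldots,F_n,G\in\cA'$. Then composition with $j$ is an equivalence from lax monoidal functors with underlying functor in $\cA'$ to lax monoidal functors with underlying functor in $\cA$.
\end{lemma}

\begin{proof}
The induced map between the full suboperads spanned by $\cA'$ and $\cA$ is fully faithful and essentially surjective. It is thus an equivalence, and we pass to algebras.
\end{proof}

\subsection{The Proof of Theorem \ref{thm.precise}}

\begin{proof}
Composition with each $p^n$ is fully faithful, so Lemma \ref{lem.day} applies to $p$ with $\cA'=\Fun(\Lin,\cC)$. This gives the right-hand equivalence for lax monoidal functors.

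We next apply the lemma to $\Phi$, with $\cA'=\Shv_{\cC}(\broken)$. Every face of the orthant is a box with center $0$. By Lemma \ref{lem.box}, a sheaf $F$ therefore inverts both inclusions
\begin{equation}\label{eq.faces}
L_I\to\Phi(I,\sim)\to U_I.
\end{equation}
Hence $F\Phi\simeq FUp$, and Theorem \ref{thm.sheaves} shows that the essential image $\cA$ is $\Fun_0(\Tw(\Lin),\cC)$. Now let $F_1,\ldots,F_n,G$ be sheaves, and consider the restriction maps
\begin{align*}
\Map(\boxtimes_iF_i,G^{(n)})&\to\Map(\boxtimes_i(F_i\Phi),G^{(n)}\circ\Phi^n)\\
&\to\Map(\boxtimes_i(F_iU),G^{(n)}\circ U^n).
\end{align*}
We need the first map to be an equivalence. The second is an equivalence by \eqref{eq.sharp}, so it suffices to treat the composite.

The functor $G^{(n)}$ is a homotopy invariant lax sheaf in each variable. Indeed, the presheaf it defines on the base of $X_i$ is a direct image of the sheaf $G_{X_1\star\cdots\star X_n}$, and replacing $X_i$ by $X_i\times D$ replaces the concatenation by its product with $D$.

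Restrict along $U$ one variable at a time. At the $i$th step, the other variables range over a category $\cK$, a product of copies of $\Lin$ and $\cP^{\op}$. A space of natural transformations is the end of the objectwise mapping spaces \cite[Proposition 5.1]{GHN}. So this step is a limit, indexed by the arrows $k\to k'$ of $\cK$, of restriction maps
$$\Map(\lambda F_i,G')\to\Map(\lambda F_iU,G'U).$$
Here $G'$ is $G^{(n)}$ with the other variables fixed at $k'$, and $\lambda:\cC\to\cC$ tensors on the left and right with the values of the other factors at $k$. Since $\lambda$ preserves colimits, it has a right adjoint $\rho$, and our map becomes
$$\Map(F_i,\rho G')\to\Map(F_iU,\rho G'U).$$
As $\rho$ preserves limits, $\rho G'$ is a homotopy invariant lax sheaf. This map is therefore an equivalence by Theorem \ref{thm.sheaves}. Lemma \ref{lem.day} now gives the left-hand equivalence for lax monoidal functors.

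It remains to match the full subcategories. Let $F$ be weakly factorizable. By \eqref{eq.faces}, restriction to the origins identifies the structure map of $F\Phi$ at $(I,\sim)$ and $(J,\sim)$ with
$$F(L_I)\otimes F(L_J)\to F(L_I\star L_J).$$
Every broken line is isomorphic to some $L_I$, so $F\Phi$ is monoidal if and only if $F$ is factorizable. Finally, $p$ is monoidal and surjective on objects, so a lax monoidal functor $A:\Lin\to\cC$ is monoidal if and only if $Ap$ is.
\end{proof}

\end{document}
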